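\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ti}{t_{\inf}}
\newcommand{\ts}{t_{\sup}}
\newcommand{\rr}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\lcm}{lcm}

\title{Rigid Powers in Garside Groups and Braid Groups:\\ Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that some power of an element $X$ of a Garside group is
conjugate to a rigid element. Birman, Gebhardt and Gonz\'alez-Meneses bounded
the least such exponent by $||\Delta||^3$, and Zheng by $||\Delta||^2$. We show
that the optimal bound is $L(||\Delta||)$, where
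$L(N)=\max\{\lcm(a,b): a+b\le N\}$. In the braid group $B_n$ with its classical
structure, where the known bound had order $n^4$, the optimal bound is
$L(2n-4)\le (n-2)^2$. With the dual structure it is $L(n-1)$. Both are attained
by pseudo-Anosov braids for every $n\ge 3$. If no conjugation is allowed, there
is still a uniform bound in $B_n$, but there is none in a certain Garside group
with $||\Delta||=4$. Thus a conjecture of Calvez, Garnier, Gonz\'alez-Meneses
and Wiest is true for braid groups and false in general.
\end{abstract}

\tableofcontents
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

\section{Introduction}

The conjugacy problem in Artin's braid group
\[
B_n=\left<\sigma_1,\dots,\sigma_{n-1}\ \left|\
\begin{array}{ll}
\sigma_i\sigma_j=\sigma_j\sigma_i, & |i-j|>1\\
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j, & |i-j|=1
\end{array}\right.\right>
\]
was solved in 1969 by Garside \cite{Garside}. Thirty years later Dehornoy and
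Paris \cite{DP} isolated the properties on which his solution depends, and so
introduced the groups that now carry his name. The algorithms which descend from
Garside's are best understood on {\it rigid} elements, those whose normal form
is still a normal form when it is read cyclically. In \cite{BGGM} Birman,
Gebhardt and Gonz\'alez-Meneses reduced the conjugacy problem for pseudo-Anosov
braids to the rigid case, at the price of raising the braids to a power. The
purpose of this paper is to find out exactly how large that power has to be.

We begin with notation and earlier work. Readers who know the subject can go
directly to \S\ref{ss:summary}.

\subsection{Garside groups and rigid elements}

A {\it Garside structure} on a group $G$ consists of a submonoid $G^+$ of
{\it positive} elements and an element $\Delta\in G^+$, such that:
\begin{enumerate}
\item[(A)] The relation $u\preceq v\Leftrightarrow u^{-1}v\in G^+$ is a lattice
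order, with meet $\wedge$ and join $\vee$.
\item[(B)] $\Delta^{-1}G^+\Delta=G^+$, and the set $[1,\Delta]$ of {\it simple}
elements is finite and generates $G$.
\item[(C)] For $u\in G^+$, the strict chains from $1$ to $u$ have a maximal
length $||u||$. If $||u||=1$ then $u$ is an {\it atom}.
\end{enumerate}
Left multiplication by any element, and right multiplication by $\Delta$, are
automorphisms of the lattice. We write $\inf(X)$ for the largest $p$ and
$\sup(X)$ for the smallest $q$ with $\Delta^p\preceq X\preceq\Delta^q$, and we
put $\iota(X)=X\Delta^{-\inf(X)}\wedge\Delta$. An element $X$ is {\it rigid} if
it is not a power of $\Delta$ and $\iota(X)\wedge\iota(X^{-1})=1$. In that case,
for $k>0$, the power $X^k$ is rigid, $\inf(X^k)=k\inf(X)$ and
$\sup(X^k)=k\sup(X)$ \cite[\S3.1]{BGGM}. An element is {\it periodic} if one of
its positive powers is a power of $\Delta$.

We call $X$ {\it pre-rigid} if $X^m$ is conjugate to a rigid element for some
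$m>0$, and we denote the least such $m$ by $m(X)$. Pre-rigid elements are not
periodic.

Two structures on $B_n$ will be used. In the {\it classical} one the atoms are
the $\sigma_i$, the element $\Delta$ is the half twist, and
$||\Delta||=n(n-1)/2$. In the {\it dual} one \cite{BKL} the atoms are the band
generators, the Garside element is $\delta=\sigma_1\cdots\sigma_{n-1}$, and
$||\delta||=n-1$. A non-periodic braid is either reducible or pseudo-Anosov.
Pseudo-Anosov braids are pre-rigid in both structures \cite[\S3.4]{BGGM}.

\subsection{What is known about powers}

The main theorem of \cite{BGGM} gives $m(X)<||\Delta||^3$. Zheng \cite{Zheng}
lowered the bound to $||\Delta||^2$, which is the best that we know of. For the
classical structure on $B_n$ it is about $n^4/4$.

Closely related work of E.-K.~Lee and S.-J.~Lee concerns the limits
\[
\ti(X)=\lim_{k\to\infty}\frac{\inf(X^k)}k,\qquad
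\ts(X)=\lim_{k\to\infty}\frac{\sup(X^k)}k=-\ti(X^{-1}).
\]

\begin{theorem}{\rm \cite{LL1,LL2}}\label{T:LL}
The numbers $\ti(X)$ and $\ts(X)$ are conjugacy invariants. They are rational,
with denominators at most $||\Delta||$. The largest infimum and the smallest
supremum in the conjugacy class of $X^k$ are $\lfloor k\,\ti(X)\rfloor$ and
$\lceil k\,\ts(X)\rceil$. There is a conjugate $Y$ of $X$ such that $Y^k$ attains
both values for every $k\ge0$.
\end{theorem}

The last assertion is the non-emptiness of the stable summit set; see
\cite[\S2.4]{BGGM} or \cite{LL3}. It follows that $X$ is periodic if and only if
$\ti(X)=\ts(X)$. Throughout the paper, $a(X)$ and $b(X)$ are the denominators of
$\ti(X)$ and $\ts(X)$ in lowest terms.

One may also ask when $X^m$ {\it itself} is rigid. The bound in \cite{BGGM}
covers this question only if many powers of $X$ lie in their ultra summit sets.
Without that hypothesis it is tied to a recent conjecture. If $X$ is rigid, its
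set of sliding circuits $SC(X)$ is the set of its rigid conjugates \cite{GGM}.
Calvez, Garnier, Gonz\'alez-Meneses and Wiest
\cite[Conjectures 1.1 and 1.2]{CGGW} conjecture that the sequence $|SC(X^k)|$ is
bounded, and in fact periodic, with a period in a finite set that depends only
on the Garside structure. They prove this for circular groups and for the dual
structure on $B_4$.

\subsection{A summary of our results}\label{ss:summary}

For $N\ge2$ let
\[
L(N)=\max\{\lcm(a,b):\ a,b\ge1,\ a+b\le N\}.
\]
One has $L(2)=1$ and $L(6)=6$. Otherwise $L(N)$ is $(N^2-1)/4$, $N^2/4-1$ or
$N^2/4-4$, according as $N$ is odd, $N\equiv0$ or $N\equiv2\pmod4$.

\noindent{\bf Theorem A.} {\it If $X$ is a pre-rigid element of a Garside group,
then
\[
m(X)=\lcm(a(X),b(X))\le L(||\Delta||).
\]
For every $N\ge2$, equality occurs in a Garside group with $||\Delta||=N$.}

\noindent{\bf Theorem B.} {\it Let $n\ge3$. The maximum of $m(X)$ over the
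pre-rigid braids in $B_n$ is $L(2n-4)$ for the classical structure, and $L(n-1)$
for the dual structure. Both maxima are attained by pseudo-Anosov braids.}

So the classical maximum is $1,3,6$ for $n=3,4,5$. For larger $n$ it is
$(n-1)(n-3)$ if $n$ is even, and $n(n-4)$ if $n$ is odd.

\noindent{\bf Theorem C.} {\it
\begin{enumerate}
\item For every $n\ge 3$ there is an explicit $M_n$ such that, in either structure, if
$X\in B_n$ has a rigid power then $X^{M_n}$ is rigid. If $X$ is rigid, then
$|SC(X^k)|$ depends only on $\gcd(k,M_n)$.
\item There is a Garside group with $||\Delta||=4$, and a rigid element $X$ in
it, such that the conjugates of $X$ have arbitrarily large least rigid powers,
and $|SC(X^k)|$ is unbounded.
\end{enumerate}}

We do not determine the best value of $M_n$, but we show that for the classical
structure it grows faster than every polynomial.

In \S\ref{s:general} we prove the formula for $m(X)$ and the inequality
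$a+b\le||\Delta||$. In \S\ref{s:upper} we replace this inequality by
$a+b\le 2n-4$ for the classical structure. The extremal braids are constructed
in \S\ref{s:sharp}. Theorem C is proved in \S\ref{s:noconj}, which depends only
on \S\ref{s:general}.

\section{Rigidity and denominators}\label{s:general}

{\bf An Example:} Take $G=\Z^2$, $G^+=\mathbb N^2$ and $\Delta=(a,b)$, so that
$||\Delta||=a+b$. The element $X=(-1,1)$ has $\ti(X)=-1/a$ and $\ts(X)=1/b$, and
$X^m$ is rigid exactly when both $a$ and $b$ divide $m$. The two denominators
come from different coordinates, so they have to share the length of $\Delta$.
We will see that every Garside group behaves in this way. (Direct products were
used in \cite{LL1} to produce translation numbers with denominators close to
$||\Delta||^2/4$.)

\subsection{The exact exponent}

Let $Z$ be a non-periodic element for which $p=\ti(Z)$ and $q=\ts(Z)$ are
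integers. We attach to $Z$ two commuting lattice automorphisms,
\[
f(u)=Zu\Delta^{-p},\qquad g(u)=Z^{-1}u\Delta^{q}.
\]
Notice that $fg(u)=u\Delta^{q-p}$ and $q>p$.

\begin{lemma}\label{L:fg}
\begin{enumerate}
\item For $k>0$, the element $u^{-1}Z^ku$ is rigid if and only if
$f^k(u)\wedge g^k(u)=u$.
\item If $Z$ has a rigid power, and $f^k(1)$ and $g^k(1)$ are positive for all
large $k$, then $Z$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Replacing $Z$ by $u^{-1}Z^ku$, we may take $u=1$ and $k=1$. Since
$\inf(Z)\le p$ and $\sup(Z)\ge q$, either condition forces $\inf(Z)=p$ and
$\sup(Z)=q$. Then $\iota(Z)\wedge\iota(Z^{-1})=f(1)\wedge g(1)\wedge\Delta$,
which is trivial if and only if $f(1)\wedge g(1)$ is trivial.

2. Choose a large $k$ with $f^k(1)\wedge g^k(1)=1$. Applying $f$, we see that
$f(1)=f^{k+1}(1)\wedge g^{k-1}(1)\Delta^{q-p}$ is positive. Likewise $g(1)$ is
positive. The sequences $f^i(1)$ and $g^i(1)$ therefore increase, and
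$1\preceq f(1)\wedge g(1)\preceq f^k(1)\wedge g^k(1)=1$.
\end{proof}

\begin{proposition}\label{P:exact}
Let $X$ be pre-rigid and $m>0$. Then $X^m$ is conjugate to a rigid element if and
only if $a(X)$ and $b(X)$ divide $m$.
\end{proposition}

\begin{proof}
A rigid element has integral $\ti$ and $\ts$, so the condition is necessary.
Assume that it holds, and put $Z=X^m$. After a conjugation, $Z^k$ is rigid for
some $k>0$. The set of those $u$ with $f^k(u)\wedge g^k(u)=u$ contains $1$, and
it is closed under $f$, $g$ and $\wedge$. Hence it contains
\[
u=\bigwedge_{0\le i,j<k}f^ig^j(1).
\]
From $g^j(1)\preceq f^kg^j(1)$ we get $u\preceq f(u)$, and in the same way
$u\preceq g(u)$. So $u\preceq f(u)\wedge g(u)\preceq f^k(u)\wedge g^k(u)=u$, and
$u^{-1}Zu$ is rigid.
\end{proof}

{\bf Remark:} With Theorem~\ref{T:LL}, this recovers Zheng's bound. Also,
suppose that $X$ has a rigid power, and that the single power $X^{m(X)}$ has
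maximal infimum and minimal supremum in its conjugacy class. Then $X^{m(X)}$ is
itself rigid, by Lemma~\ref{L:fg}. So our bounds on $m(X)$ also hold in the form
in which the theorem is stated in \cite[\S3.5]{BGGM}.

\subsection{A bound for the sum of the denominators}

\begin{theorem}\label{T:sum}
If $X$ is not periodic, then $a(X)+b(X)\le||\Delta||$. Hence
$m(X)\le L(||\Delta||)$ for every pre-rigid $X$.
\end{theorem}

\begin{proof}
Write $a=a(X)$, $b=b(X)$, and take $Y$ as in Theorem~\ref{T:LL}. For
$z=(k,l)\in\Z^2$ put
\[
Y_z=Y^k\Delta^l,\qquad \xi(z)=k\,\ti(X)+l,\qquad \eta(z)=k\,\ts(X)+l .
\]
The infimum of $Y_z^{-1}Y_{z'}$ is $\lfloor\min\{\xi(z'-z),\eta(z'-z)\}\rfloor$.
Therefore
\[
Y_z\preceq Y_{z'}\iff \xi(z)\le\xi(z')\ \mbox{ and }\ \eta(z)\le\eta(z').
\]
The image of $\xi$ is $\frac1a\Z$ and that of $\eta$ is $\frac1b\Z$. Since
$\ti(X)\ne\ts(X)$, each of the two functions is unbounded above and below on
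every level set of the other. So we can choose $z_1,\dots,z_{a+b}$ with
\[
\xi(z_i)=i/a,\quad \eta(z_i)\le0\quad(1\le i\le a),\qquad
\eta(z_{a+j})=j/b,\quad \xi(z_{a+j})\le0\quad(1\le j\le b).
\]
Each $Y_{z_i}$ is $\preceq\Delta$, so the elements
$u_i=1\vee Y_{z_1}\vee\dots\vee Y_{z_i}$, $0\le i\le a+b$, form a chain in
$[1,\Delta]$.

To see that $u_{i-1}\ne u_i$, it is enough to find $z$ with $u_{i-1}\preceq Y_z$
and $Y_{z_i}\not\preceq Y_z$. For $i\le a$ take $\xi(z)=(i-1)/a$ and
$\eta(z)\ge0$. For $i=a+j$ take $\eta(z)=(j-1)/b$ and $\xi(z)\ge1$. The chain is
thus strict, and $a+b\le||\Delta||$. The last claim follows from
Proposition~\ref{P:exact}.
\end{proof}

\section{A linear bound for the denominators of a braid}\label{s:upper}

In this section $B_n$ has its classical structure. It acts on the left on the
plane $\C$ with $n$ punctures, by compactly supported diffeomorphisms, and
$\sigma_i$ is a counterclockwise half twist. Angles are measured in half turns.

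\subsection{Graded arcs}

An {\it arc} is an embedded smooth path which joins two distinct punctures and
meets no other. Corners, when they appear, are understood to be rounded. A
{\it grading} of an arc is a continuous real function $\theta$ on it such that
$e^{i\pi\theta}$ is tangent to the arc. Adding $j\in\Z$ to the grading of
$\gamma$ gives $\gamma[j]$. A grading extends continuously from tangents to
chords, so it is determined by a real lift of the direction between the two
endpoints. Braids act on graded arcs, by following $\theta$ along a compactly
supported isotopy from the identity.

Let $\phi^+(\gamma)$ be the infimum of $\max\theta$, and $\phi^-(\gamma)$ the
supremum of $\min\theta$, over all graded arcs isotopic to $\gamma$. A fixed
compactly supported diffeomorphism changes angles by a bounded amount. As
bounded errors will not matter, we may place the punctures wherever we like.

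\begin{lemma}\label{L:bigon}
Let $\beta$ be a properly embedded line which avoids the punctures and has a
bounded grading. There is a constant $C$ such that, if a graded arc $\gamma$ is
transverse to $\beta$ and forms no bigon with it, then
\[
\phi^-(\gamma)-C\le\theta_\gamma(x)\le\phi^+(\gamma)+C
\qquad\mbox{for all }x\in\gamma\cap\beta .
\]
\end{lemma}

\begin{proof}
Call $\lfloor\theta_\gamma(x)-\theta_\beta(x)\rfloor$ the index of the crossing
$x$. Let $\gamma'$ be isotopic to $\gamma$ and transverse to $\beta$. Removing an
innermost bigon between $\gamma'$ and $\beta$ deletes two crossings and leaves
the other indices unchanged. Once no bigon is left, the arc is isotopic to
$\gamma$ through arcs transverse to $\beta$ \cite[Lemma 3.2]{KS}, and indices are
constant during such an isotopy. So every index of $\gamma$ is an index of
$\gamma'$. We may take $C=\sup\theta_\beta-\inf\theta_\beta+1$.
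\end{proof}

Put the punctures at $1,\dots,n$, and give $E=[1,n]$ and $E_i=[i,i+1]$ the
grading $0$. The {\it curve diagram} of $X$ is the image $XE$, drawn
horizontally at the punctures and with as few vertical tangencies as possible.
Each piece between vertical tangencies is labelled by the integer nearest to
$\theta$.

\begin{theorem}{\rm \cite{Wiest}}\label{T:Wiest}
The largest label in the curve diagram of $X$ is $\sup(X)$, and the smallest is
$\inf(X)$.
\end{theorem}

\begin{corollary}\label{C:read}
With errors bounded independently of $X$,
\[
\sup(X)=\max_i\phi^+(XE_i)+O(1),\qquad \inf(X)=\min_i\phi^-(XE_i)+O(1).
\]
For a fixed graded arc $\gamma$ one has $\phi^+(X\gamma)\le\sup(X)+O(1)$ and
$\phi^-(X\gamma)\ge\inf(X)-O(1)$.
\end{corollary}

\begin{proof}
Theorem~\ref{T:Wiest} gives $\phi^+(XE_i)\le\sup(X)+\frac12$. When the curve
diagram is pulled tight, its arcs form no bigons with the lines
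${\rm Re}\,z=j+\frac12$, and $\theta$ varies by a bounded amount between
consecutive crossings with these lines. Lemma~\ref{L:bigon} then gives the
opposite inequality. The infimum is treated in the same way. For the last claim,
write $\gamma=YE_1[j]$ and use $\sup(XY)\le\sup(X)+\sup(Y)$ and
$\inf(XY)\ge\inf(X)+\inf(Y)$.
\end{proof}

\subsection{Pseudo-Anosov braids}

For a matrix $A$ over $\Z[t^{\pm1}]$, let $\deg A$ be the largest exponent of $t$
in its entries. The matrix that we now construct is of the kind used by McMullen
to define the Teichm\"uller polynomial \cite{McM}. The absence of cancellation
in a cover where the foliations are orientable was exploited, for the Burau
representation, by Band and Boyland \cite{BB}.

\begin{proposition}\label{P:matrix}
If $X\in B_n$ is pseudo-Anosov, there are $d\le2n-4$ and
$A\in GL_d(\Z[t^{\pm1}])$ such that $\sup(X^k)-\deg(A^k)$ is bounded for
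$k\in\Z$.
\end{proposition}

\begin{proof}
We use standard properties of pseudo-Anosov maps \cite{FLP}. For a suitable
position of the punctures, $X$ is represented by a homeomorphism $F$ of $\C$
which is affine in the flat metric of a quadratic differential $R(z)\,dz^2$. It
stretches horizontal leaves and contracts vertical ones. The function $R$ is
rational, and the differential has at most simple poles, all at punctures or at
$\infty$. The condition at $\infty$ says that $\deg R\le-3$, so $R$ has at most
$n-3$ zeros in $\C$. Let $\Sigma$ consist of these zeros and the punctures. Then
\[
d:=|\Sigma|-1\le 2n-4 .
\]

{\it Step 1: the matrix.} Compactify $\C\setminus\Sigma$ to a surface $S$ by
adding a circle of directions at each point of $\Sigma$ (the {\it inner} circles)
and one at $\infty$. Both $F$ and the direction of the horizontal line field
extend continuously to $S$. Let
\[
\widehat S=\{(z,h)\in S\times\mathbb R:\ e^{i\pi h}\mbox{ is horizontal at }z\}.
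\]
This is an infinite cyclic cover, with deck transformation $t(z,h)=(z,h+1)$. On
it the vector $e^{i\pi h}$ orients the horizontal foliation, and hence also the
vertical one.

An isotopy from the identity to $F$ which traces out $X$ gives a continuous real
lift of $\frac1\pi\arg\frac{F(y)-F(x)}{y-x}$ on pairs $x\ne y$. Letting $y$ tend
to $x$, we get an action of $F$ on real-valued angles at points of
$\C\setminus\Sigma$. It induces the action of $X$ on graded arcs, because the two
agree on chords between punctures. It also defines a lift $\widehat F$ of $F$.
Put
\[
W_k=\max_{\widehat S}\,(h\circ\widehat F^k-h).
\]

Join the $d+1$ inner circles in a chain by $d$ disjoint paths. The surface $S$
retracts onto the union of these circles and paths. So the first homology of
$\widehat S$, relative to the preimage of the inner circles, is a free
$\Z[t^{\pm1}]$-module $H$, and lifts of the paths form a basis. Let $A$ be the
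matrix of $\widehat F$ on $H$. We will show that, for $k>0$,
\begin{equation}\label{e:W}
\deg(A^k)=W_k+O(1)=\sup(X^k)+O(1).
\end{equation}
The case $k<0$ follows on exchanging the two foliations, which only replaces $h$
by $h+\frac12$.

{\it Step 2: upper bounds.} Coordinates in $H$ are intersection numbers with the
translates of lifts of $d$ dual paths, which have their ends on the outer
circle. The function $h$ is bounded on each of the $2d$ chosen lifts. Hence
$\deg(A^k)\le W_k+O(1)$.

Represent $E_i$ by an arc whose interior avoids $\Sigma$, and which is straight
in the flat metric near its ends. Along a lift of this arc, $|\theta-h|\le K$ for
some integer $K$. Since $F$ preserves the orientation and the horizontal line
field, the same inequality holds along the image under $\widehat F^k$. Thus
$\phi^+(X^kE_i)\le W_k+O(1)$, and $\sup(X^k)\le W_k+O(1)$ by
Corollary~\ref{C:read}.

{\it Step 3: two test curves.} Take a short vertical segment issuing from a
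puncture. Follow a horizontal separatrix from another puncture until it first
meets this segment, and then follow the segment to its puncture. This gives an
arc $\gamma=\gamma^u\cup\gamma^s$, with $\gamma^u$ horizontal and $\gamma^s$
vertical. Similarly, a vertical separatrix from $\infty$ and a short horizontal
segment from $\infty$ give a properly embedded line $\beta=\beta^s\cup\beta^u$,
with a bounded grading. Fix lifts $\widehat\gamma$ and $\widehat\beta$, and grade
$\gamma$ so that $\theta=h$ on $\widehat\gamma^u$.

No leaf joins two points of $\Sigma\cup\{\infty\}$, and $F^k\gamma^s$ is very
close to a puncture when $k$ is large. So, for large $k$,
\[
F^k\gamma\cap\beta=F^k\gamma^u\cap\beta^s .
\]
There are no bigons. Indeed, a bigon would be a disc with two straight sides, two
right angles and only cone points of negative curvature, which contradicts the
Gauss--Bonnet formula.

{\it Step 4: lower bounds.} The foliations are minimal. So there is an $\ell$
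such that every vertical segment of length $\ell$ meets $\gamma^u$, and every
horizontal segment of length $\ell$ meets $\beta^s$. Along leaf segments of
length at most $\ell$ the variation of $h$ is uniformly bounded. This is because
such a segment has boundedly many pieces, each of which either stays away from
$\Sigma\cup\{\infty\}$ or lies in a flat half-disc centred at one of these
points.

Choose $\widehat z$ on a non-singular vertical leaf, with
$h(\widehat F^k\widehat z)-h(\widehat z)\ge W_k-1$. Move $\widehat z$ a distance
at most $\ell$ along its leaf, and apply a power of $t$, so that it lies on
$\widehat\gamma^u$. As $F^k$ shortens vertical segments, we then have
$h(\widehat F^k\widehat z)\ge W_k-O(1)$. For large $k$ we can travel a distance at
most $\ell$ along $\widehat F^k\widehat\gamma^u$, starting at
$\widehat F^k\widehat z$, and reach a point $\widehat y$ on some translate
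$t^j\widehat\beta$. Thus
\[
h(\widehat y)\ge W_k-O(1),\qquad j\ge W_k-O(1).
\]
The number $h(\widehat y)$ is the grading of $F^k\gamma$ at a crossing with
$\beta$. Lemma~\ref{L:bigon} and Corollary~\ref{C:read} give
$\sup(X^k)\ge W_k-O(1)$.

Finally, all crossings of $\widehat F^k\widehat\gamma$ with $t^j\widehat\beta$
have the same sign, since both foliations of $\widehat S$ are oriented. The
$\Z[t^{\pm1}]$-linear form $c\mapsto\sum_i(c\cdot t^i\widehat\beta)\,t^i$ on $H$
therefore takes a value of degree at least $j$ at $A^k[\widehat\gamma]$. Hence
$\deg(A^k)\ge W_k-O(1)$, and (\ref{e:W}) is proved.
\end{proof}

\begin{corollary}\label{C:pA}
If $X\in B_n$ is pseudo-Anosov, then $a(X)+b(X)\le2n-4$.
\end{corollary}

\begin{proof}
Extend $\deg$ to an algebraic closure of $\Q((t^{-1}))$. The Jordan form of $A$
shows that $\deg(A^k)/k$ tends to the largest degree of an eigenvalue. This
degree is therefore $\ts(X)$. Using $A^{-1}$, the smallest degree is $\ti(X)$.

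Suppose that exactly $e$ eigenvalues, counted with multiplicity, have degree
$\ts(X)$. The $e$-th elementary symmetric function of all the eigenvalues has
degree $e\,\ts(X)$, and it lies in $\Z[t^{\pm1}]$. So $b(X)$ divides $e$.
Likewise, at least $a(X)$ eigenvalues have degree $\ti(X)$. The two degrees are
different, whence $a(X)+b(X)\le d$.
\end{proof}

\subsection{Reducible braids}\label{ss:red}

Let $X$ be reducible. Choose one orbit of disjoint reducing curves, consisting of
$r$ curves which surround $k\ge2$ punctures each. After a conjugation these
curves are round, and they sweep out tubes. Collapsing each tube to a strand
gives $X_0\in B_{n_0}$, where $n_0=n-r(k-1)\ge2$. The braids that $X^r$ induces
inside the tubes are all conjugate to one braid $X_1\in B_k$.

A braid which preserves the tubes is positive if and only if its outer braid and
all its inner braids are positive, because positivity survives both cabling and
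the deletion of strands. The outer and inner braids of $\Delta^2$ are full
twists. Applying this to the braids $X^{ri}\Delta^{2j}$ we obtain
\begin{equation}\label{e:red}
\ti(X)=\min\{\ti(X_0),\,\ti(X_1)/r\},\qquad
\ts(X)=\max\{\ts(X_0),\,\ts(X_1)/r\}.
\end{equation}

\begin{theorem}\label{T:upper}
Let $X\in B_n$ be non-periodic, and let $a=a(X)$, $b=b(X)$. Then $a+b\le2n-4$. If
equality holds and $\max(a,b)>3$, then $X$ is pseudo-Anosov. If $X$ is pre-rigid,
then $m(X)\le L(2n-4)$.
\end{theorem}

\begin{proof}
We use induction on $n$; there is nothing to prove for $n=2$. By
Corollary~\ref{C:pA} we may assume that $X$ is reducible. For a periodic braid on
$l$ strands, $\ti=\ts$ lies in $\frac2l\Z\cup\frac2{l-1}\Z$. Together with the
induction hypothesis, this shows that the denominators of any braid on $l$
strands, $2\le l<n$, are at most $2l-3$, with equality only if $l\le3$.

If both extrema in (\ref{e:red}) come from $X_0$, then $X_0$ is not periodic, and
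$a+b\le2n_0-4\le2n-6$. If both come from $X_1$, then in the same way
$a+b\le r(2k-4)\le2n-6$. Otherwise
\[
a+b\le(2n_0-3)+r(2k-3)=2n-3-r\le2n-4 .
\]
Equality requires $r=1$ and $n_0,k\le3$, and then $a,b\le3$. The bound on $m(X)$
follows from Proposition~\ref{P:exact}.
\end{proof}

\section{The bounds are attained}\label{s:sharp}

\subsection{The dual structure}

We need three properties of the dual structure \cite{BKL}. The relations are
homogeneous. The square of an atom is not simple. The prefixes of a simple element
are also its suffixes, and we call them its {\it divisors}. In particular, for an
atom $x$ and a positive $w$, if $xw$ is simple then $w^{-1}xw$ is an atom, and if
$wx$ is simple then $wxw^{-1}$ is an atom. Conjugation by a simple element
permutes the atoms which divide it.

A {\it step} is a pair $(u,v)$ such that $u^{-1}v$ is an atom. Write
\[
(u,v)\le(u',v')\quad\mbox{if}\quad u\preceq u',\quad v\preceq v',\quad
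v\not\preceq u'.
\]
This implies $\inf(u^{-1}u')=0$. The relation is preserved by left multiplication
and by right multiplication by $\delta^{\pm1}$. It is transitive: if
$(u,v)\le(u',v')\le(u'',v'')$ and $v\preceq u''$, then
$v\preceq v'\wedge u''=u'$, which is false.

\begin{theorem}\label{T:dual}
Let $a,b\ge1$ and $a+b\le n-1$. There is a pseudo-Anosov braid $X\in B_n$ with
$a(X)=a$ and $b(X)=b$ in the dual structure.
\end{theorem}

\begin{proof}
Put $g=n-1-a-b$, $d=\sigma_1\cdots\sigma_a$ and
$d_c=\sigma_{a+1}\cdots\sigma_{a+c}$, so that $\delta=d\,d_{b+g}$. Let
\[
U=\sigma_1d,\qquad V=d_b\,\sigma_{a+b},\qquad T_c=d_c^{\,c+1},\qquad
X=U^{-1}V\,T_{b+1}\cdots T_{b+g}.
\]
The usual expressions for a full twist give $U^a=d^{a+1}$ and $V^b=d_b^{\,b+1}$.

Let $u_i=U^id^{-i}$. Then $u_{i-1}^{-1}u_i$ is an atom dividing $d$, and
$u_{i+a}=u_id$, $Uu_i=u_{i+1}d$. The elements $v_j=V^jd_b^{-j}$ have the
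analogous properties. Define steps by
\[
\rr_i=(u_{i-1},u_i)\quad(-a<i\le0),\qquad \bb_j=(v_{j-1},v_j)\quad(0<j\le b),
\]
and extend to all indices by $\rr_{i+a}=\rr_i\delta$ and $\bb_{j+b}=\bb_j\delta$.

Suppose that $e=(u,us)$ is a step and that $s$ divides a simple element $w$. Then
$ew$ is a step whose atom divides $w$. Moreover $ew\le e\delta$, because $sw$ is
not simple. By induction $ew^k\le e\delta^k$ for $k\ge0$. As $T_c$ commutes with
the $v_j$, this gives
\begin{equation}\label{e:own}
U\rr_i\le\rr_{i+a+1},\qquad V\bb_j\le\bb_{j+b+1},\qquad
T_c\bb_j\le\bb_{j+(c+1)b}.
\end{equation}
Next let $x$ be an atom dividing $d$, and let $\bb_j=(v,vs)$ with $0<j\le b$. The
element $xvs$ is simple. So $v^{-1}xv$ and $(vs)^{-1}x(vs)$ are atoms, and the
first differs from $s$. This says that $\bb_j\le x\bb_j$. Symmetrically, let $y$
be an atom dividing $d_{b+g}$, and let $\rr_i=((sw)^{-1},w^{-1})$ with
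$-a<i\le0$. Then $swy$ is simple, and $\rr_i\le y\rr_i$. By transitivity,
\begin{equation}\label{e:other}
\bb_j\le U\bb_j,\qquad \rr_i\le V\rr_i,\qquad \rr_i\le T_c\rr_i .
\end{equation}
Combining (\ref{e:own}) and (\ref{e:other}), we find $\rr_{i-a-1}\le X\rr_i$ and
$X\bb_j\le\bb_{j+q}$, where $q\equiv1\pmod b$. So, for all $k>0$,
\[
\rr_0\,\delta^{-k(a+1)}\le X^{ka}\rr_0,\qquad X^{kb}\bb_0\le\bb_0\,\delta^{kq}.
\]
Hence $\inf(X^{ka})=-k(a+1)+O(1)$ and $\sup(X^{kb})=kq+O(1)$. Thus
$\ti(X)=-(a+1)/a$ and $\ts(X)=q/b>0$, and $X$ is not periodic.

It remains to exclude reducibility. The strands $2,\dots,a+b$ form one component
$K$ of the closure of $X$, and the other punctures are fixed. The linking numbers
of $K$ with the fixed strands $1,a+b+1,\dots,n$ are
\[
-1,\quad gb+1,\quad gb,\quad (g-1)b,\quad\dots,\quad b .
\]
They are distinct and non-zero. The first strand has linking number $0$ with
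every other fixed strand. Let $C$ be a reducing curve.

If $C$ surrounds no fixed puncture, its orbit divides $K$ into tubes of $k\ge2$
strands, and $k$ divides $-1$. So $C$ surrounds a fixed puncture. It is then
invariant, and surrounds all of $K$ or none of it. If it surrounds none, two fixed
strands inside $C$ link $K$ equally. If it surrounds all, take two fixed strands
on opposite sides of $C$, one of them the first strand. They have linking number
$0$, so the outer one has linking number $0$ with $K$. Both cases are impossible.
\end{proof}

With \S\ref{s:general}, this proves Theorem A and the dual half of Theorem B.

\subsection{Tracks and slides}

We return to the classical structure. Our examples come from cycles of train
track splittings, in the spirit of \cite{KLS}. The initial graphs are pointed
pseudo-triangulations, whose relation to arcs pulled tight among punctures is
studied in \cite{BDL}.

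A {\it track} is a connected graph embedded in $\C$, whose vertices are the
punctures and whose edges are arcs. We require that at each vertex the edges leave
in distinct directions contained in an open half-plane. They are then ordered
counterclockwise, from {\it first} to {\it last}. The corner from the last edge to
the first is {\it reflex}, and the other corners are {\it cusps}. We colour
$a\ge1$ edges red and the remaining $b\ge1$ edges blue.

A {\it phase function} is an injective real function $\lambda$ on the graded
edges, with $\lambda(e[1])=\lambda(e)+1$, which orders the graded edges at each
vertex $x$ in the same way as $\theta(x)$ does. A grading orients its edge, so
every oriented edge has a phase modulo $2$. At a vertex, the outgoing phases
increase from the first edge to the last, by less than $1$ in all. We list the
graded red edges as $\rr_i$ and the graded blue edges as $\bb_j$ ($i,j\in\Z$), by
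increasing phase. Thus $\rr_{i+a}=\rr_i[1]$ and $\bb_{j+b}=\bb_j[1]$.

A {\it deformation} moves the phases continuously. The only collisions allowed
are those in which a blue edge $\bb$ passes a red edge $\rr$ from above. If the
two have no common vertex, the track does not change. Otherwise we require that
they have exactly one common vertex $x$, and that $\bb$ is first and $\rr$ is last
at $x$.

In this case draw an arc $e$ very close to $\bb\cup\rr$, which joins their far
ends and goes round $x$ through the reflex corner. The graded edges $\rr$ and
$\bb$ are consecutive at $x$. So $e$ has a grading which follows that of $\bb$,
decreases as $e$ rounds $x$, and then follows that of $\rr$. We replace one of the
two edges, whichever we please, by $e$, which inherits its colour, index and
phase. We say that this edge {\it slides along} the other.

At the far end of $\bb$ the arc $e$ comes just after $\bb$, and at the far end of
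$\rr$ it comes just before $\rr$. So in both cases $\lambda$ is again a phase
function after the collision. The face which loses a cusp at $x$ gains one at a
far end, so every face keeps its number of cusps.

Now let $\Gamma$ be a track with straight edges of distinct slopes, and with
$\lambda=\theta$. Assume that the unbounded face has fewer cusps than any other
face. A {\it loop} at $\Gamma$ is a deformation from $\Gamma$ to a track
$\Gamma'$, together with a colour-preserving graph isomorphism $\Gamma\to\Gamma'$
which adds a constant to the phases of all oriented edges, modulo $2$. The
isomorphism adds a constant $p\in\Z/a$ to the red indices and a constant
$q\in\Z/b$ to the blue ones. We call $(p,q)$ the {\it shift} of the loop. Loops
can be concatenated, and their shifts add.

\begin{proposition}\label{P:loop}
The isomorphism of a loop with shift $(p,q)$ is induced by a braid $X$ such that
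$\ti(X)\equiv p/a$ and $\ts(X)\equiv q/b\pmod 1$.
\end{proposition}

\begin{proof}
The isomorphism preserves the linear order at each vertex. So it preserves faces
and cusps, and hence the unbounded face. There is therefore a braid $X$ such that
$X\Gamma$ is isotopic to $\Gamma'$ through tracks. The phase function of $\Gamma'$
pulls back to one on $\Gamma$, which differs from $\lambda$ by a constant modulo
$2$. The difference is the same on any two edges with a common vertex, so it is a
constant. Thus $X\rr_i=\rr'_{i+p}$ and $X\bb_j=\bb'_{j+q}$, for suitable integer
representatives $p$ and $q$.

Repeat the loop indefinitely. After $k$ repetitions the track is $X^k\Gamma$. By
induction on the number of slides, each graded edge $e$ runs close to a sequence
of graded edges of $\Gamma$, its {\it segments}. Between two segments it turns
monotonically round a puncture, through the reflex corner of $\Gamma$. It is thus
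as close as we like to a taut polygonal path, and forms no bigon with a fixed
generic straight line. Apply Lemma~\ref{L:bigon} to finitely many such lines,
which together cross every edge of $\Gamma$. We see that $\phi^-(e)$ is the least
angle of a segment of $e$, up to a uniformly bounded error.

Let $\theta_i=i/a+O(1)$ be the initial angle of $\rr_i$. We claim that at all
times, a graded edge whose phase is at least that of $\rr_i$ has only segments of
angle at least $\theta_i$. This is true initially. No edge ever enters this set of
edges, since red edges are only passed from above. A slide combines two edges
which were adjacent in phase, and if the new edge is in the set, then both were in
it before the collision. This proves the claim. Moreover, $\rr_i$ always retains
its initial segment.

The graded edge $X^k\rr_i$ is the red edge of $X^k\Gamma$ with index $i+kp$. So
$\phi^-(X^k\rr_0)=kp/a+O(1)$, and Corollary~\ref{C:read} gives
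$\inf(X^k)\le kp/a+O(1)$. Any fixed graded edge $e$ of $\Gamma$ has phase above
that of some $\rr_i$, so $\theta\ge kp/a-O(1)$ all along $X^ke$. Each $E_j$ can be
drawn in a thin neighbourhood of a spanning tree of $\Gamma$. Then $X^kE_j$
follows the images of finitely many fixed graded edges, with bounded turning at the
vertices. Hence $\inf(X^k)\ge kp/a-O(1)$, and $\ti(X)=p/a$.

Reflecting the plane, negating the phases and exchanging the colours preserves all
the rules. This symmetry gives $\ts(X)=q/b$.
\end{proof}

\subsection{The classical structure}

\begin{proposition}\label{P:odd}
Let $a,b$ be odd and positive, with $a+b=2n-4$. There is a braid $X\in B_n$ with
$a(X)=a$ and $b(X)=b$.
\end{proposition}

\begin{proof}
{\it Step 1: the track.} Write $a=2c+1$. The {\it book} with $a$ edges has
vertices
\[
B=(1,0),\qquad R_0=(-1,0),\qquad R_i=(0,\tan(\pi i/a))\quad(1\le i\le c).
\]
Its straight edges are $R_i\to B$, of angle $-i/a$ ($0\le i\le c$), and
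$R_0\to R_i$, of angle $i/a$ ($1\le i\le c$). At each vertex the edges lie in an
open half-plane. Every bounded face has three cusps, and the outer boundary is a
triangle, or a segment if $c=0$.

Move $R_0$ to the origin, and apply an orientation-preserving linear map which
sends the directions $0,\frac1a,\dots,\frac{a-1}a$ into the open first quadrant.
Colour the result red. Do the same to the book with $b$ edges, reflect it in the
real axis, and colour it blue. The union is a track $\Gamma$ with
$(a+b)/2+2=n$ vertices, and its unbounded face has one cusp.

By the symmetry above, it suffices to find a loop with shift $(c+1,0)$. For then
there is also a loop with shift $(0,q)$, where $q$ is prime to $b$. Since $c+1$ is
prime to $a$, Proposition~\ref{P:loop} applied to their concatenation gives $X$.

{\it Step 2: two moves.} Without any collision, bring the red phases back to their
values in the book, and gather the blue phases into a tiny cluster just below each
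integer. This adjustment will be undone at the end. From now on the red phases
stay fixed and the cluster descends.

Let $P$ and $P'$ be the leftmost and rightmost vertices of the blue book. The blue
edges leave $P$ with phases near some $\vartheta$, and leave $P'$ with phases near
$\vartheta+1$. We maintain the following conditions. The blue graph is a copy of
the blue book. Red edges meet it only at $P$ and $P'$, and no red edge has both
ends on it. Those at $P$ have outgoing phases in $(\vartheta,\vartheta+1)$, and
those at $P'$ have outgoing phases in $(\vartheta+1,\vartheta+2)$. The whole graph
with its phases is then determined by $\vartheta$ modulo $2$ and by the
{\it reduced graph}, in which the blue book is collapsed to a {\it special
vertex}.

Suppose that the cluster reaches a red edge $e$ which meets the blue graph. The
roles of $(P,\vartheta)$ and $(P',\vartheta+1)$ are symmetric, so we may assume
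that $e$ goes from $P$ to a vertex $R$. Its outgoing phase $\psi$ is just below
$\vartheta+1$, and it is last at $P$. There are two ways to let the cluster pass.
\begin{itemize}
\item {\it Passing.} Slide $e$ counterclockwise along the outer boundary of the
blue book, from $P$ to $P'$. Each boundary edge is the first blue edge at its
initial vertex and the last at its terminal vertex, and their phases increase
along the path. So these slides are legal and occur in the right order. The
reduced graph does not change.
\item {\it Transfer along $e$.} Suppose that $e$ is first at $R$, and that the
reduced graph has no multiple edges. Slide the blue edges at $P$ along $e$, one
after another, so that $R$ takes the place of $P$. In the reduced graph $R$ becomes
special, and the edges which left the old special vertex with phases in
$(\psi,\psi+1)$ are reattached to $R$.
\end{itemize}
Both moves preserve our conditions. Passing is always possible, so we can wait for
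any transfer that we want.

{\it Step 3: the loop.} We write red phases in units of $1/a$, so they are
integers modulo $2a$. For $0\le j\le c$ let $S_j$ be the reduced graph with special
vertex $R_j$ and with the following edges and phases:
\[
R_i\xrightarrow{-i}B\ \ (0\le i\le c),\qquad
R_{i-1}\xrightarrow{\ i\ }R_j\ \ (1\le i\le j),\qquad
R_j\xrightarrow{\ i\ }R_i\ \ (j<i\le c).
\]
It has no multiple edges, and $S_0$ is the initial graph.

Let $j<c$. The outgoing phases at $R_{j+1}$ are $a+j+1$ and $2a-j-1$, so the edge
$R_jR_{j+1}$ is first there. The outgoing phases at $R_j$ are
\[
j+1,\dots,c,\qquad a+1,\dots,a+j,\qquad 2a-j .
\]
All except $j+1$ and $2a-j$ lie in $(j+1,\,a+j+1)$. Hence the transfer along
$R_jR_{j+1}$ turns $S_j$ into $S_{j+1}$.

In $S_c$ the outgoing phases at $R_c$ are $a+1,\dots,a+c+1$, and those at $B$ are
$c+1,\dots,a$. The edge $R_cB$ is last at $R_c$ and first at $B$. The transfer
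along it moves no red edge, and makes $B$ special. The map
\[
R_0\mapsto B,\qquad B\mapsto R_c,\qquad R_i\mapsto R_{c-i}\quad(1\le i\le c)
\]
is an isomorphism from $S_0$ to this last reduced graph, and it adds $c+1$ to every
phase. Keep passing until $\vartheta$ has also changed by $(c+1)/a$ modulo $2$. The
isomorphism then extends to the whole track, and takes each blue edge to the blue
edge with the same index modulo $b$. This is a loop with shift $(c+1,0)$.
\end{proof}

\begin{theorem}\label{T:classical}
For every $n\ge3$ there is a pseudo-Anosov braid $X\in B_n$ with $m(X)=L(2n-4)$ in
the classical structure.
\end{theorem}

\begin{proof}
For $n\ge6$ apply Proposition~\ref{P:odd} with $(a,b)=(n-1,n-3)$ if $n$ is even,
and with $(a,b)=(n,n-4)$ if $n$ is odd. These pairs are coprime and
$ab=L(2n-4)$. The braid is not periodic, because $a\ne b$. It is pseudo-Anosov by
Theorem~\ref{T:upper}, and $m(X)=ab$ by Proposition~\ref{P:exact}. For $n=3$ any
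pseudo-Anosov braid will do.

For the two remaining cases, consider a triangle of one colour, with pendant edges
of the other colour at one vertex. Space the phases of the triangle equally, and
cluster the others. Sliding all the pendant edges along one side is then a loop. It
permutes the sides and the vertices of the triangle cyclically, and takes each
pendant edge to itself. Call it the {\it rotation}.

For $n=4$ take the track with $(a,b)=(3,1)$. Concatenate the rotation with the loop
in which two red edges slide along the blue edge, which exchanges the ends of that
edge. The resulting braid has denominators $(3,1)$, and its permutation is a
$4$-cycle. A reducible braid with this permutation has $n_0=k=r=2$ in
\S\ref{ss:red}, so its denominators are at most $2$. Our braid is therefore
pseudo-Anosov, with $m(X)=3$.

For $n=5$ take the blue book with three edges, and two red pendant edges from the
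origin into the first quadrant. The unbounded face has two cusps. Give the red
edges the phases $0$ and $\frac12$. The transfer along the first one yields a
special vertex with outgoing phases $\frac12$ and $1$. As in Step 3, we get a loop
with shift $(1,0)$. Concatenating it with the rotation gives a braid with
denominators $(2,3)$.

Suppose that this braid is reducible. Since $2+3>2n-6$, the two extrema in
(\ref{e:red}) come from different components. The triple $(n_0,k,r)$ is $(4,2,1)$,
$(2,4,1)$, $(3,3,1)$ or $(3,2,2)$. Denominators in $B_2$ are $1$, which excludes
the first two. Denominators in $B_3$ are $1$ or $3$, which excludes the third. The
value $3$ occurs in $B_3$ only for periodic braids whose permutation is a
$3$-cycle, which excludes the last. So the braid is pseudo-Anosov, with $m(X)=6$.
\end{proof}

This completes the proof of Theorem B.

{\bf Remark:} Taking $(a,b)=(2n-5,1)$, we see that the largest denominator of
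$\ti$ on non-periodic braids is exactly $2n-5$. The bound in Theorem~\ref{T:LL} is
$n(n-1)/2$.

\section{Rigid powers without conjugation}\label{s:noconj}

\subsection{A uniform bound in braid groups}

Fix either structure on $B_n$, and let $D=n(n-1)/2$. The Lawrence--Krammer--Bigelow
representation $\rho:B_n\to GL_D(\Z[q^{\pm1},t^{\pm1}])$ is faithful
\cite{Bigelow,Krammer}. In suitable bases, the lowest exponent of $t$ in $\rho(X)$
is the classical infimum of $X$ \cite[\S6]{Krammer}, and the lowest exponent of $q$
is twice the dual infimum \cite[Theorem 1.1]{IW}. Let $s$ be the variable which
belongs to our structure, and let $\mathbb F$ be the field of rational functions
over $\Q$ in the other variable. Then a braid is positive if and only if its matrix
has entries in $\mathbb F[s]$.

Let $K$ be the least common multiple of the orders of the roots of unity of degree
at most $D^2$ over $\Q$. Cyclotomic polynomials stay irreducible over $\Q(q,t)$. So
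if a quotient of two roots of a polynomial of degree $D$ over $\Q(q,t)$ is a root
of unity, then its order divides $K$.

\begin{lemma}\label{L:positive}
If $Y^M$ is a positive braid for some $M>0$, then $Y^{Kk}$ is positive for all
large $k$.
\end{lemma}

\begin{proof}
Let $A=\rho(Y)$. Since $A^M$ has entries in $\mathbb F[s]$, the characteristic
polynomial $\chi$ of $A$ has coefficients in $\mathbb F[s]$. For the same reason
there is a $J\ge1$ such that $s^JA^k$ has entries in $\mathbb F[s]$ for all
$k\ge0$. Let $\chi_0$ be the value of $\chi$ at $s=0$. By the Cayley--Hamilton
theorem $\chi_0(A)\in s\,\mathbb F[s][A]$, so $\chi_0(A)^JA^k$ has entries in
$\mathbb F[s]$.

Let $\pi_k$ be the sum of the terms of $A^k$ with negative exponent of $s$. We have
shown that $(\pi_k)$ satisfies the linear recurrence with characteristic polynomial
$\chi_0^J$. Hence, for large $k$,
\[
\pi_{Kk}=\sum_\nu p_\nu(k)\,\nu^k ,
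\]
where the $p_\nu$ are polynomials, and $\nu$ runs over the distinct $K$-th powers
of the non-zero roots of $\chi_0$. By the choice of $K$, no quotient of two
different $\nu$ is a root of unity. The numbers $\nu^M$ are therefore distinct. As
$\pi_{Kk}=0$ whenever $M$ divides $k$, every $p_\nu$ vanishes.
\end{proof}

\begin{theorem}\label{T:uniform}
Let $M_n=2n\cdot D!\cdot K$. If $X\in B_n$ has a rigid power, then $X^{M_n}$ is
rigid. If $X$ is rigid, then $|SC(X^k)|=|SC(X^{\gcd(k,M_n)})|$ for all $k>0$.
\end{theorem}

\begin{proof}
Let $Z=X^{2n\cdot D!}$. By Theorem~\ref{T:LL}, $\ti(Z)$ and $\ts(Z)$ are multiples
of $2n$, and the $2n$-th power of either Garside element $\Delta$ is central. So
$Z\Delta^{-\ti(Z)}$ and $Z^{-1}\Delta^{\ts(Z)}$ have positive braids among their
positive powers. By Lemma~\ref{L:positive}, the element $Z^K=X^{M_n}$ satisfies the
hypotheses of Lemma~\ref{L:fg}(2). Hence it is rigid.

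Now let $X$ be rigid and $j=\gcd(k,M_n)$. Raising to the power $k/j$ maps $SC(X^j)$
to $SC(X^k)$. An element of $SC(X^k)$ is a rigid power $Y^k$ of a conjugate $Y$ of
$X$, and $Y^{M_n}$ is then rigid too. Every large multiple of $j$ is a sum of copies
of $k$ and $M_n$, so Lemma~\ref{L:fg}(2) applies to $Y^j$. Thus $Y^j$ is rigid, and
the map is onto.

Two eigenvalues of $\rho(X)$ with the same $k$-th power have the same $K$-th power,
and hence the same $j$-th power. By the Jordan decomposition, $\rho(X)^j$ and
$\rho(X)^k$ have the same centralizer. So do $X^j$ and $X^k$, and the map is
injective.
\end{proof}

{\bf Remark:} For the classical structure no polynomial bound is possible here. Let
$\pi$ be a non-trivial permutation of $l\ge3$ letters. Every non-empty product of
the words $(\sigma_1\cdots\sigma_i)(\sigma_i)(\sigma_i\cdots\sigma_1)$ in $B_l$ is
a normal form as written, also cyclically. These words induce the transpositions
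$(1\ \,i+1)$, so one such product induces $\pi$. Doubling its strands gives a rigid
braid $Y\in B_{2l}$ with infimum $0$. Let $X$ be the conjugate of $Y$ by
$\prod_{i=1}^l\sigma_{2i-1}^{\,i}$. If $\pi^m=1$ then $X^m=Y^m$ is rigid. If
$\pi^m\ne1$, the two strands in some tube of $X^m$ have negative crossing number, so
$\inf(X^m)<0=\ti(X^m)$ and $X^m$ is not rigid. The least rigid power of $X$ is thus
the order of $\pi$. By Landau's theorem this can be $\exp((1+o(1))\sqrt{l\log l})$.

{\bf Open question:} What is the largest value of the least rigid power in $B_n$,
when no conjugation is allowed?

\subsection{A Garside group with no uniform bound}

The last example rests on an anti-torus, in the sense of Wise \cite{Wise}, in a
lattice of quaternions (compare \cite{Rattaggi}). The order that we place on the
product of a tree with $\Z$ is of the kind used by Haettel and Huang \cite{HH}.

Let $T$ be a locally finite tree without leaves, with a base vertex $o$. Let
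$\mathcal L(T)$ be the set of pairs $(x,h)$, where $x$ is a vertex and $h$ is an
integer congruent to $d(o,x)$ modulo $2$. Put $(x,h)\preceq(y,k)$ if
$d(x,y)\le k-h$. This is a lattice. Indeed, for two incomparable elements let
$j=(h+k+d(x,y))/2$, and let $z$ be the vertex of $[x,y]$ at distance $j-h$ from $x$.
Then $(z,j)$ is their join, because for any vertex $w$ one of the geodesics $[w,x]$,
$[w,y]$ passes through $z$. Meets are obtained by changing the sign of $h$.

Let $\Lambda$ be the group of quaternions $x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$
with $x_0$ odd, $x_1,x_2,x_3$ even, and norm of the form $5^r13^s$, taken modulo
rational scalars. It acts faithfully on each of the Bruhat--Tits trees $T_1$ of
$PGL_2(\Q_5)$ and $T_2$ of $PGL_2(\Q_{13})$, and simply transitively on the vertices
of $T_1\times T_2$ \cite{Mozes,BM}. Let $o_1,o_2$ be the standard base vertices. The
element $\gamma=1+2\mathbf i$ has infinite order, moves $o_1$ to a neighbour, and
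fixes $o_2$. By freeness $\gamma^2o_1\ne o_1$, so the vertices $\gamma^ko_1$ form a
geodesic. The orbits of $\gamma$ in $T_2$ are finite. Their sizes are unbounded,
since otherwise a power of $\gamma$ would act trivially. Define
\[
G=\{(\mu,h_1,h_2)\in\Lambda\times\Z^2:\ h_i\equiv d(o_i,\mu o_i)\pmod 2\},
\qquad \Delta=(1,2,2),\qquad X=(\gamma,1,0).
\]

\begin{theorem}\label{T:counter}
The group $G$ has a Garside structure with Garside element $\Delta$ and
$||\Delta||=4$. The element $X$ is rigid, its conjugates have arbitrarily large
least rigid powers, and $|SC(X^k)|$ is unbounded.
\end{theorem}

\begin{proof}
The group $G$ acts simply transitively, by order automorphisms, on the lattice
$\mathcal L(T_1)\times\mathcal L(T_2)$. We identify $G$ with this lattice by means of
the point $(o_1,0;o_2,0)$. The element $\Delta$ is central and $[1,\Delta]$ is
finite. A positive element is a product of exactly $h_1+h_2$ atoms, and every atom is
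$\preceq\Delta$. So (A), (B) and (C) hold, and $||\Delta||=4$.

For $k>0$ the element $X^k$ is the point $(\gamma^ko_1,k;o_2,0)$. It has infimum $0$
and supremum $k$. For a vertex $y$ of $T_2$ put $h=d(o_2,y)$, $u=(o_1,0;y,h)$ and
$X_y=u^{-1}Xu$. By Lemma~\ref{L:fg}(1), $X_y^k$ is rigid if and only if
\[
(\gamma^ko_1,k;\ \gamma^ky,h)\wedge(\gamma^{-k}o_1,k;\ \gamma^{-k}y,h+2k)
=(o_1,0;\ y,h).
\]
In the first factor this always holds. In the second it holds if and only if
$\gamma^ky=y$. So $X=X_{o_2}$ is rigid, and the least rigid power of $X_y$ is the
size of the orbit of $y$.

Choose $l$ vertices whose orbits have distinct sizes, and let $k$ be a common
multiple of these sizes. The corresponding elements $X_y$ are distinct. Their
$k$-th powers are distinct too, since $X$ and $X^k$ have the same centralizer: both
$\gamma$ and $\gamma^k$ commute precisely with the elements of $\Lambda$ which come
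from $\Q(\mathbf i)$. Hence $|SC(X^k)|\ge l$.
\end{proof}

Theorems~\ref{T:uniform} and~\ref{T:counter} together are Theorem C.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BB} G. Band and P. Boyland, {\it The Burau estimate for the entropy of a
braid}, Algebr. Geom. Topol. 7 (2007).

\bibitem{BDL} A. Bapat, A. Deopurkar and A. Licata, {\it The sphere of spherical
objects}, preprint.

\bibitem{Bigelow} S. Bigelow, {\it Braid groups are linear}, J. Amer. Math. Soc. 14
(2001).

\bibitem{BGGM} J. Birman, V. Gebhardt and J. Gonz\'alez-Meneses, {\it Conjugacy in
Garside groups I: cyclings, powers and rigidity}, Groups Geom. Dyn. 1 (2007);
arXiv:math/0605230.

\bibitem{BKL} J. Birman, K. H. Ko and S. J. Lee, {\it A new approach to the word and
conjugacy problems in the braid groups}, Adv. Math. 139 (1998).

\bibitem{BM} M. Burger and S. Mozes, {\it Lattices in product of trees}, Publ. Math.
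IH\'ES 92 (2000).

\bibitem{CGGW} M. Calvez, O. Garnier, J. Gonz\'alez-Meneses and B. Wiest,
{\it Conjugacy invariants and rigidity in Garside groups: a uniformity phenomenon},
arXiv:2509.01361.

\bibitem{DP} P. Dehornoy and L. Paris, {\it Gaussian groups and Garside groups, two
generalisations of Artin groups}, Proc. London Math. Soc. 79 (1999).

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\it Travaux de Thurston sur
les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Garside} F. Garside, {\it The braid group and other groups}, Quart. J. Math.
20 (1969).

\bibitem{GGM} V. Gebhardt and J. Gonz\'alez-Meneses, {\it The cyclic sliding
operation in Garside groups}, Math. Z. 265 (2010).

\bibitem{HH} T. Haettel and J. Huang, {\it New Garside structures and applications to
Artin groups}, Duke Math. J. 174 (2025).

\bibitem{IW} T. Ito and B. Wiest, {\it Lawrence--Krammer--Bigelow representations and
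dual Garside length of braids}, Geom. Topol. 19 (2015); arXiv:1201.0957.

\bibitem{KS} M. Khovanov and P. Seidel, {\it Quivers, Floer cohomology, and braid
group actions}, J. Amer. Math. Soc. 15 (2002).

\bibitem{KLS} K. H. Ko, J. Los and W. T. Song, {\it Entropies of braids}, J. Knot
Theory Ramifications 11 (2002).

\bibitem{Krammer} D. Krammer, {\it Braid groups are linear}, Ann. of Math. 155 (2002).

\bibitem{LL1} E.-K. Lee and S.-J. Lee, {\it Translation numbers in a Garside group are
rational with uniformly bounded denominators}, J. Pure Appl. Algebra 211 (2007);
arXiv:math/0604061.

\bibitem{LL2} E.-K. Lee and S.-J. Lee, {\it Some power of an element in a Garside
group is conjugate to a periodically geodesic element}, Bull. London Math. Soc. 40
(2008); arXiv:math/0604144.

\bibitem{LL3} E.-K. Lee and S.-J. Lee, {\it Abelian subgroups of Garside groups},
Comm. Algebra 36 (2008); arXiv:math/0609683.

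\bibitem{McM} C. McMullen, {\it Polynomial invariants for fibered 3-manifolds and
Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem{Mozes} S. Mozes, {\it Actions of Cartan subgroups}, Israel J. Math. 90
(1995).

\bibitem{Rattaggi} D. Rattaggi, {\it Anti-tori in square complex groups}, Geom.
Dedicata 114 (2005).

\bibitem{Wiest} B. Wiest, {\it How to read the length of a braid from its curve
diagram}, Groups Geom. Dyn. 5 (2011); erratum by T. Ito and B. Wiest, ibid. 7 (2013).

\bibitem{Wise} D. Wise, {\it Complete square complexes}, Comment. Math. Helv. 82
(2007).

\bibitem{Zheng} H. Zheng, {\it General cycling operations in Garside groups},
arXiv:math/0605741.

\end{thebibliography}

\end{document}
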